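# A short proof of $L_p$-solvability for degenerate integro-differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of De León-Contreras, Gyöngy and Wu on degenerate parabolic integro-differential equations in Bessel potential and Sobolev–Slobodeckij spaces. One pointwise inequality yields the a priori estimate and uniqueness for every real $p\ge2$. Existence follows by a single passage to the limit from linear ordinary differential equations.

## 1. The theorem

Fix $T>0$, $p\in[2,\infty)$ and $m\ge0$. Put $n=\lceil m\rceil$ and $q=p/(p-1)$. For a vector field $\eta$ on $\mathbb R^d$ write
$$I^\eta v(x)=v(x+\eta(x))-v(x),\qquad J^\eta v=I^\eta v-\eta^iD_iv .$$
Repeated indices are summed, and a prime denotes $\partial_t$. We study the problem
$$u'=\mathcal Au+f\quad\text{on }[0,T]\times\mathbb R^d,\qquad u(0)=\psi,\tag{1}$$
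where
$$\mathcal A=a^{ij}D_{ij}+b^iD_i+c+\int_ZJ^{\eta}\,\mu(dz)+\int_ZI^{\xi}\,\nu(dz)+\mathcal R .$$
The measures $\mu,\nu$ are $\sigma$-finite. The coefficients $a,b,c$ are measurable functions of $(t,x)$, and $\eta,\xi$ are measurable functions of $(t,x,z)$. The linear operator $\mathcal R=\mathcal R(t)$ is weakly measurable in $t$.

For integers $k\ge0$ we norm $W^k_p$ by
$$\|v\|_k^p=\int_{\mathbb R^d}\Big(\sum_{|\alpha|\le k}|D^\alpha v|^2\Big)^{p/2}dx .$$
The dual of $W^1_q$ is $W^{-1}_p$, with norm $\|\cdot\|_{-1}$ and pairing $(\cdot,\cdot)$. We assume the following.

**(A1)** The matrix $a$ is symmetric and nonnegative definite. The functions $a,b,c$ and their generalised $x$-derivatives up to orders $n\vee2$, $n\vee1$, $n$, respectively, are bounded by $K$.

**(A2)** The field $\eta$ is $C^{n\vee2}$ in $x$ and satisfies
$$|\eta|\le\bar\eta(z),\qquad |D^k\eta|\le\bar\eta(z)\wedge K,\qquad |\det(\mathbb I+\theta D\eta)|\ge K^{-1}$$
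for $1\le k\le n\vee2$ and $0\le\theta\le1$. The same holds for $\xi$, with $\bar\xi$ in place of $\bar\eta$. The integrals $K_\eta^2=\int\bar\eta^2d\mu$ and $K_\xi=\int\bar\xi\,d\nu$ are finite.

**(A3)** $\|\mathcal R(t)v\|_k\le K\|v\|_k$ for $k=0,\dots,n$.

As shown in §2, $\mathcal A(t)$ extends from $C_0^\infty$ to a bounded operator $W^1_p\to W^{-1}_p$. A *solution* of (1) is a function $u\in C([0,T],L_p)\cap L_p([0,T],W^1_p)$ such that
$$u(t)=\psi+\int_0^t(\mathcal Au+f)\,dr\quad\text{in }W^{-1}_p\text{ for all }t\le T .$$
This is the generalised solution of [DGW]. Let $V^s_p$ denote either the Bessel potential scale $H^s_p$ or the Sobolev–Slobodeckij scale $W^s_p$.

**Theorem.** *Assume (A1)–(A3), $\psi\in V^m_p$ and $f\in L_p([0,T],V^m_p)$.*

1. *For every $m\ge0$, problem (1) has at most one solution.*
2. *If $m\ge1$, a solution exists. It is weakly continuous in $V^m_p$ and strongly continuous in $V^s_p$ for $s<m$. With $N=N(K,d,m,p,T,K_\xi,K_\eta)$,*
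$$\sup_{t\le T}\|u(t)\|^p_{V^s_p}\le N\Big(\|\psi\|^p_{V^s_p}+\int_0^T\|f\|^p_{V^s_p}\,dt\Big),\qquad 0\le s\le m.\tag{2}$$
3. *If $m>1$ is not an integer, the solution is also strongly continuous in $V^m_p$.*

For noninteger $s$ we give $W^s_p$ its real interpolation norm, recalled in §6. With the equivalent double-integral norm, (2) holds with $N$ multiplied by a norm-equivalence constant depending on $s$. That dependence is not displayed in [DGW], but the final remark shows that it is unavoidable.

### Earlier proofs

Without jumps, the $L_2$ theory is due to Oleinik and Radkevich [OR]. The $L_p$ theory is due to Krylov and Rozovskii [KR] and to Gerencsér, Gyöngy and Krylov [GGK]. With jumps, the case $p=2$ was treated by Dareiotis [Da] and by Leahy and Mikulevičius [LM].

Parts 1 and 2 are Theorem 2.1 of De León-Contreras, Gyöngy and Wu [DGW], who assume $n\vee3$ derivatives of $\eta$. Their proof has four stages (comparisons refer to the arXiv versions):

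- A priori estimates are proved for $p=2^k$, separately for the differential part and the two jump parts.
- Three successive limits remove the viscosity and smoothing, the finiteness of the measures, and the compact support of the data. This requires a study of mollified diffeomorphisms and their inverses.
- Interpolation in $p$ gives the other exponents.
- Uniqueness is proved for $p=2^k$ and then extended by a cut-off argument and an iteration in $p$.

The stochastic extension by Gyöngy and Wu [GW] also goes through $p=2^k$ and interpolation in $p$. I know of no simpler proof in the literature.

### What is new

The contribution is the proof. We first reduce $\mathcal A$ to an operator $A$ with one jump term and only small jumps. The conditions on small jumps are convex, so mollification preserves them automatically.

We then work with the vector $U=\mathbf Dv=(D^\alpha v)_{|\alpha|\le n}$ of *all* derivatives up to order $n$. For this vector, every nonlocal error term can be absorbed pointwise, giving
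$$p|U|^{p-2}\,U\cdot\mathbf D(Av)\le A|U|^p+N|U|^p\qquad\text{for every real }p\ge2.\tag{3}$$
This removes the dyadic exponents, the interpolation in $p$ and the iteration for uniqueness. Existence needs one limit and no solvability theorem for nondegenerate equations. Part 3 and the weaker assumption on $\eta$ are by-products.

The individual devices are classical. We use Bernstein's method (see [CDV] for nonlocal versions), Oleinik's inequality [OR], a convexity inequality of the type in [CC, Ju], and Friedrichs' Fourier truncation. The commutation formulas and the bound on $\int Ag$ in §3 have counterparts in [Da, LM, DGW]. All of these are proved below. The outside results used are textbook functional analysis, Sobolev embedding, Hadamard's inverse function theorem, and the facts on fractional spaces listed in §6.

Throughout, $N$ denotes constants depending only on the parameters in the theorem. We discard a null set of times where necessary. All our Sobolev spaces with finite exponent are separable, so weak and strong measurability in $t$ agree.

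## 2. Reduction to small jumps

We write $I,J$ for $I^\eta,J^\eta$. By (A2), the map $\tau_\theta(x)=x+\theta\eta(x)$ is a proper local $C^1$-diffeomorphism of $\mathbb R^d$. Hadamard's theorem [Go] says that such a map is a global diffeomorphism. A change of variables and Taylor's formula give
$$\|v\circ\tau_\theta\|_{L_p}\le N\|v\|_{L_p},\quad \|Iv\|_{L_p}\le N\bar\eta\|Dv\|_{L_p},\quad \|Jv\|_{L_p}\le N\bar\eta^2\|D^2v\|_{L_p}.\tag{4}$$
These bounds also hold in $L_1$, and also for $\xi$. Integrating by parts in $Jv=\int_0^1\eta^iI^{\theta\eta}D_iv\,d\theta$ gives
$$(Jv,\varphi)=-\int_0^1\Big[\big(I^{\theta\eta}v,\,D_i(\eta^i\varphi)\big)+\theta\big((D_lv)\circ\tau_\theta,\;\varphi\,\eta^iD_i\eta^l\big)\Big]d\theta ,$$
which is the weak form used in [DGW]. By (4),
$$\|Jv\|_{-1}\le N\bar\eta^2\|v\|_1 .\tag{5}$$
Since also $(a^{ij}D_{ij}v,\varphi)=-(D_jv,D_i(a^{ij}\varphi))$, we obtain $\|\mathcal Av\|_{-1}\le N\|v\|_1$.

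Say that
$$A=a^{ij}D_{ij}+b^iD_i+\int_ZJ^\eta\,\mu(dz)$$
is *of class $(n,L)$* if $a,b$ satisfy (A1) with $K=L$, the field $\eta$ is $C^{n\vee2}$ in $x$, and
$$|D\eta|\le\tfrac12,\qquad |D^k\eta|\le L\bar\eta\quad(0\le k\le n\vee2),\qquad \bar\eta\le1,\qquad\int\bar\eta^2d\mu\le L .$$
The first bound implies $\det(\mathbb I+\theta D\eta)\ge2^{-d}$, so (4) and (5) apply. Constants in estimates for such operators may depend on $n$ and $L$.

**Lemma 1.** *We have $\mathcal A=A+R$, where $A$ is of class $(n,N)$ and $\|Rv\|_k\le N\|v\|_k$ for $0\le k\le n$.*

*Proof.* Put
$$R=c+\mathcal R+\int_{\bar\eta>1/2}I^\eta\,d\mu+\int_{\bar\xi>1/2}I^\xi\,d\nu .$$
The two sets of integration have measures at most $4K_\eta^2$ and $2K_\xi$. The chain rule and the first bound in (4) therefore give the estimate for $R$.

The remaining operator $A$ has drift and jump part
$$b-\int_{\bar\eta>1/2}\eta\,d\mu+\int_{\bar\xi\le1/2}\xi\,d\nu,\qquad\qquad \int_{\bar\eta\le1/2}J^\eta\,d\mu+\int_{\bar\xi\le1/2}J^\xi\,d\nu .$$
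Regard the jump part as one integral over a disjoint union. The required bounds follow from (A2), since $\int_{\bar\eta>1/2}\bar\eta\,d\mu\le2K_\eta^2$ and $\int_{\bar\xi\le1/2}\bar\xi^2d\nu\le K_\xi$. ∎

## 3. The main inequality

Let $H^\infty=\bigcap_kW^k_2$. By Sobolev embedding, all derivatives of a function in $H^\infty$ are bounded and belong to $L_p$.

**Proposition 2.** *Let $A$ be of class $(n,L)$, where $n\ge0$ is any integer. Let $v\in H^\infty$ and $U=\mathbf Dv=(D^\alpha v)_{|\alpha|\le n}$. Then $\|Av\|_n\le N\|v\|_{n+2}$, inequality (3) holds almost everywhere, and*
$$\int|U|^{p-2}\,U\cdot\mathbf D(Av)\,dx\le N\|v\|_n^p .\tag{6}$$

*Proof.* Let operators act on $U$ componentwise. Expanding the square gives
$$A|U|^2=2U\cdot AU+2\Gamma,\qquad \Gamma:=a^{ij}D_iU\cdot D_jU+\tfrac12\int_Z|IU|^2d\mu\ \ge0 .\tag{7}$$

**Step 1: the commutator.** We show that
$$|\mathbf D(Av)-AU|\le N\big(|U|+\sqrt\Gamma\big).\tag{8}$$

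Consider first the differential part of $A$. By Leibniz's rule, its commutator with $D^\alpha$ is a sum of terms bounded by $N|U|$ and terms of the form $\operatorname{tr}(MD_ka)$. Here $M$ is the Hessian of some $D^\beta v$ with $|\beta|<n$.

For a fixed unit vector $y$, the function $h=y\cdot ay$ is nonnegative and has bounded second derivatives. Hence $0\le h+rD_kh+Nr^2$ for all real $r$, which forces $|D_kh|^2\le4Nh$. At a given point, let $y_l$ be orthonormal eigenvectors of $M$, with eigenvalues $\lambda_l$. We obtain Oleinik's inequality
$$|\operatorname{tr}(MD_ka)|^2=\Big|\sum_l\lambda_l\,y_l\cdot(D_ka)y_l\Big|^2\le N\sum_l\lambda_l^2\,y_l\cdot ay_l=N\operatorname{tr}(MaM).$$
The columns of $M$ are gradients of distinct components of $U$, so $\operatorname{tr}(MaM)\le\Gamma$.

For the jump part, the chain rule gives
$$D_kJw=JD_kw+(D_k\eta^i)\,ID_iw,\qquad D_kIw=ID_kw+(D_k\eta^i)(ID_iw+D_iw).$$
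By induction on $|\alpha|$,
$$D^\alpha Jv=JD^\alpha v+\sum_{|\beta|\le|\alpha|}\big(P_{\alpha\beta}\,ID^\beta v+Q_{\alpha\beta}\,D^\beta v\big).$$
Here $P_{\alpha\beta}$ and $Q_{\alpha\beta}$ are universal polynomials in the derivatives of $\eta$ of orders $1,\dots,|\alpha|$. Each monomial of $P_{\alpha\beta}$ has degree at least one, and each monomial of $Q_{\alpha\beta}$ has degree at least two. Thus
$$|\mathbf D(Jv)-JU|\le N\big(\bar\eta\,|IU|+\bar\eta^2|U|\big).\tag{9}$$

By (4) and (9), $\|Jv\|_n\le N\bar\eta^2\|v\|_{n+2}$. This justifies differentiating under the $\mu$-integral and proves $\|Av\|_n\le N\|v\|_{n+2}$. Integrating (9) over $Z$ and using Cauchy–Schwarz completes the proof of (8).

**Step 2: the pointwise inequality.** By (7) and (8),
$$2U\cdot\mathbf D(Av)\le A|U|^2-2\Gamma+N|U|\big(|U|+\sqrt\Gamma\big)\le A|U|^2+N|U|^2 .\tag{10}$$

If $h\in C_b^2$ has a global minimum at $x$, then $Ah(x)\ge0$. Indeed, at $x$ we have $Dh=0$, $D^2h\ge0$ and $Jh=Ih\ge0$. For fixed $x$, take
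$$h(y)=|U(y)|^p-\tfrac p2|U(x)|^{p-2}|U(y)|^2 .$$
This function is in $C_b^2$ because $p\ge2$. It has a global minimum at $y=x$ because $r\mapsto r^{p/2}$ is convex. Therefore
$$\tfrac p2|U|^{p-2}A|U|^2\le A|U|^p .$$
Multiplying (10) by $\frac p2|U|^{p-2}$ now gives (3).

**Step 3: integration.** It remains to show that $\int Ag\le N\int g$ for $g=|U|^p\in C_b^2\cap W^2_1$. The differential part contributes $\int(D_{ij}a^{ij}-D_ib^i)g\le N\int g$.

For the jump part, put $\tau=\tau_1$. Integrate by parts, and then change variables in the second integral:
$$\int Jg=\int g\circ\tau-\int(1-\operatorname{div}\eta)\,g=\int (g\circ\tau)\Big[1-\big(1-(\operatorname{div}\eta)\circ\tau\big)\det D\tau\Big].$$
We have
$$\det D\tau=1+\operatorname{div}\eta+O(\bar\eta^2),\qquad(\operatorname{div}\eta)\circ\tau=\operatorname{div}\eta+O(\bar\eta^2).$$
The square bracket is thus $O(\bar\eta^2)$, and $\int Jg\le N\bar\eta^2\int g$. Now integrate over $Z$. Fubini's theorem applies by (4) in $L_1$. ∎

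Call a path $v:[0,T]\to H^\infty$ *regular* if it is Lipschitz in every $W^k_2$. For such a path, (6) and Young's inequality give
$$\frac d{dt}\|v\|_n^p=p\int|U|^{p-2}U\cdot\mathbf Dv'\,dx\le N\|v\|_n^p+\|v'-Av\|_n^p .$$
An operator of class $(n,L)$ is also of class $(k,L)$ for $k\le n$. By Gronwall's lemma,
$$\|v(t)\|_k^p\le N\Big(\|v(0)\|_k^p+\int_0^t\|v'-Av\|_k^p\,dr\Big),\qquad 0\le k\le n.\tag{11}$$

## 4. Uniqueness

Put $F(w)=|w|^{p-2}w$. Let $\rho_\varepsilon\ge0$ be a standard mollifier in $x$, supported in $\{|x|\le\varepsilon\}$.

**Lemma 3.** *Let $A$ be of class $(0,L)$. Suppose that $w\in C([0,T],L_p)\cap L_p([0,T],W^1_p)$ satisfies $w'=Aw+g$, with $g\in L_p([0,T],W^{-1}_p)$. Then*
$$\|w(t)\|_0^p\le\|w(0)\|_0^p+N\int_0^t\|w\|_0^p\,dr+p\int_0^t(g,F(w))\,dr .$$

*Proof.* We have $D(F(v))=(p-1)|v|^{p-2}Dv$. By Hölder's inequality, $F$ maps $W^1_p$ continuously into $W^1_q$, with $\|F(v)\|_{W^1_q}\le N\|v\|_1^{p-1}$. Hence (6) with $n=0$ extends by density to
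$$(Av,F(v))\le N\|v\|_0^p,\qquad v\in W^1_p .\tag{12}$$

The path $w_\varepsilon=\rho_\varepsilon*w$ is absolutely continuous in $L_p$, so
$$\|w_\varepsilon(t)\|_0^p=\|w_\varepsilon(0)\|_0^p+p\int_0^t(\rho_\varepsilon*w',F(w_\varepsilon))\,dr .$$
As $\varepsilon\to0$, the integrand converges to $(w',F(w))$ for almost every time. It is dominated by the integrable function $N\|w'\|_{-1}\|w\|_1^{p-1}$. Pass to the limit and use (12). ∎

The difference $w$ of two solutions of (1) satisfies $w'=Aw+Rw$ and $w(0)=0$. Since $(Rw,F(w))\le N\|w\|_0^p$, Lemma 3 and Gronwall's lemma give $w=0$. This proves part 1.

## 5. Existence in $W^n_p$

**Proposition 4.** *Let $n\ge1$, $\psi\in W^n_p$ and $f\in L_p([0,T],W^n_p)$. Then (1) has a solution that is weakly continuous in $W^n_p$ and satisfies*
$$\|u(t)\|_k^p\le N\Big(\|\psi\|_k^p+\int_0^t\|f\|_k^p\,dr\Big),\qquad0\le k\le n,\quad t\le T.\tag{13}$$

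*Proof.* Write $\mathcal A=A+R$ as in Lemma 1, with $A$ of class $(n,L)$. In Steps 1–3 we solve the equation without $R$.

**Step 1: smoothing the coefficients.** Define $A_\varepsilon$ by replacing $a,b,\eta$ with their convolutions $a_\varepsilon,b_\varepsilon,\eta_\varepsilon$ with $\rho_\varepsilon$. Then $A_\varepsilon$ is of class $(n,L)$. For every $k$ it is also of class $(k,L')$, for some $L'$ depending on $k$ and $\varepsilon$.

We claim that
$$\|(A_\varepsilon-A)v\|_{-1}\le N\Big(\varepsilon+\int_Z(\varepsilon\wedge\bar\eta^2)\,d\mu\Big)\|v\|_1 .\tag{14}$$
For the differential part, this follows from $|a_\varepsilon-a|+|D(a_\varepsilon-a)|+|b_\varepsilon-b|\le N\varepsilon$. For the jump part, write
$$J^{\eta_\varepsilon}v-J^\eta v=(\eta_\varepsilon-\eta)^i\int_0^1I^{(1-\theta)\eta+\theta\eta_\varepsilon}D_iv\,d\theta .$$
Here $|\eta_\varepsilon-\eta|\le\varepsilon$, and the field $(1-\theta)\eta+\theta\eta_\varepsilon$ has derivative bounded by $\frac12$. By a change of variables, the $L_p$ norm of the difference is at most $N\varepsilon\|v\|_1$. By (5), its $W^{-1}_p$ norm is also at most $N\bar\eta^2\|v\|_1$. This proves (14). The factor in parentheses there tends to zero by dominated convergence.

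**Step 2: approximate solutions.** We construct regular paths $u_\varepsilon$ such that, as $\varepsilon\to0$,
$$u_\varepsilon(0)\to\psi\ \text{ in }W^n_p,\qquad u_\varepsilon'-A_\varepsilon u_\varepsilon\to f\ \text{ in }L_p([0,T],W^n_p).\tag{15}$$
Choose $\psi_\varepsilon\in C_0^\infty(\mathbb R^d)$ and $f_\varepsilon\in C_0^\infty(\mathbb R^{d+1})$ converging to $\psi$ and $f$ in these spaces, and fix $\varepsilon$.

Let $\Pi_j$ be the Fourier projection onto frequencies of length at most $j$. It is an orthogonal projection in every $W^k_2$, and these norms are all equivalent on $\Pi_jL_2$. Thus $\Pi_jA_\varepsilon(t)$ is bounded on $\Pi_jL_2$, uniformly in $t$. By Picard iteration, the linear ordinary differential equation
$$v_j'=\Pi_j(A_\varepsilon v_j+f_\varepsilon),\qquad v_j(0)=\Pi_j\psi_\varepsilon$$
has a solution in $\Pi_jL_2$, which is a regular path. It satisfies
$$\tfrac12\tfrac d{dt}\|v_j\|_{W^k_2}^2=(v_j,A_\varepsilon v_j+f_\varepsilon)_{W^k_2}.$$

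Apply Proposition 2 with exponent $2$ and order $k$, followed by Gronwall's lemma. It follows that $v_j$ is bounded in each $W^k_2$, uniformly in $j$ and $t$. The same is then true of $A_\varepsilon v_j+f_\varepsilon$. By Sobolev embedding and Plancherel's theorem,
$$\|(\Pi_j-1)h\|_n\le N\|(\Pi_j-1)h\|_{W^{n+d}_2}\le Nj^{-1}\|h\|_{W^{n+d+1}_2}.$$
So for a sufficiently large $j=j(\varepsilon)$, both errors
$$v_j(0)-\psi_\varepsilon=(\Pi_j-1)\psi_\varepsilon,\qquad v_j'-A_\varepsilon v_j-f_\varepsilon=(\Pi_j-1)(A_\varepsilon v_j+f_\varepsilon)$$
have $W^n_p$ norm at most $\varepsilon$, uniformly in time. Take $u_\varepsilon=v_{j(\varepsilon)}$.

**Step 3: the limit.** Estimate (11) holds for $A_\varepsilon$ with a constant independent of $\varepsilon$. By (15), $u_\varepsilon(t)$ is therefore bounded in $W^n_p\subset W^1_p$, uniformly in $t$ and small $\varepsilon$. By (14),
$$g_\varepsilon:=u_\varepsilon'-Au_\varepsilon\to f\quad\text{in }L_p([0,T],W^{-1}_p).$$
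Lemma 3 for $u_\varepsilon-u_\delta$ and Gronwall's lemma give
$$\sup_{t\le T}\|u_\varepsilon-u_\delta\|_0^p\le N\|u_\varepsilon(0)-u_\delta(0)\|_0^p+N\int_0^T\|g_\varepsilon-g_\delta\|_{-1}\|u_\varepsilon-u_\delta\|_1^{p-1}dt .$$
The right side tends to zero as $\varepsilon,\delta\to0$. Thus $u_\varepsilon$ converges to some $u$ in $C([0,T],L_p)$.

By reflexivity, a bounded sequence in $W^n_p$ that converges in $L_p$ converges weakly in $W^n_p$. Hence $u_\varepsilon(t)\rightharpoonup u(t)$ in $W^n_p$ for every $t$, and (13) follows from (11) and (15). The same fact shows that $u$ is weakly continuous in $W^n_p$.

For $\varphi\in W^1_q$, the functions $(Au_\varepsilon(t),\varphi)$ converge boundedly to $(Au(t),\varphi)$. We may therefore pass to the limit in $u_\varepsilon(t)=u_\varepsilon(0)+\int_0^t(Au_\varepsilon+g_\varepsilon)\,dr$. This shows that $u'=Au+f$ and $u(0)=\psi$.

**Step 4: adding $R$.** Let $u^0$ be the solution just constructed. Inductively, let $u^{l+1}$ be the one with data $(0,Ru^l)$. By (13), $\|u^{l+1}(t)\|_k^p\le N\int_0^t\|u^l\|_k^p\,dr$, so
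$$\|u^l(t)\|_k^p\le\frac{(Nt)^l}{l!}\,\sup_{r\le t}\|u^0(r)\|_k^p,\qquad0\le k\le n .$$
The series $\sum_lu^l$ thus converges in $W^n_p$, uniformly in $t$. Its sum solves (1), is weakly continuous in $W^n_p$, and satisfies (13). ∎

## 6. Fractional orders

Put $\Lambda=(1-\Delta)^{1/2}$, so that $\|v\|_{H^s_p}=\|\Lambda^sv\|_{L_p}$. We use the following standard facts; see [T, Chapters 1–2].

- For integers $k\ge0$, $H^k_p=W^k_p$ with equivalent norms. For real $y$, Mikhlin's multiplier theorem gives $\|\Lambda^{iy}\|_{L_p\to L_p}\le N(1+|y|)^d$.
- For noninteger $s\in(0,n)$, $W^s_p=(L_p,W^n_p)_{s/n,p}$. We use the corresponding norm
$$\|v\|_{W^s_p}^p=\int_0^\infty r^{-s/n}\kappa(r,v)\,\frac{dr}r,\qquad\kappa(r,v)=\inf_{w\in W^n_p}\big(\|v-w\|_0^p+r\|w\|_n^p\big).$$
- The spaces $V^s_p$ decrease as $s$ increases, and $C_0^\infty$ is dense in each. For $0\le s<n$, we have $\|v\|_{V^s_p}\le C_s\|v\|_0^{1-s/n}\|v\|_n^{s/n}$.

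Let $X^s=V^s_p\times L_p([0,T],V^s_p)$. By uniqueness, Proposition 4 defines linear maps $S_t(\psi,f)=u(t)$ on $X^n$. By (13) and density, they extend consistently to maps $X^k\to W^k_p$ for $k=0,\dots,n$, bounded uniformly in $t$.

For data in $X^1$, the function $t\mapsto S_t(\psi,f)$ is a uniform limit in $W^1_p$ of solutions with approximating data. It is therefore a solution. Since $X^m\subset X^1$, existence follows. It remains to prove (2) for noninteger $s$, and the continuity statements.

**Bessel potential spaces.** Complexify $S_t$. For Schwartz functions $\psi,f,\varphi$, consider
$$G(\zeta)=e^{\zeta^2}\big(S_t(\Lambda^{s-\zeta}\psi,\Lambda^{s-\zeta}f),\,\Lambda^\zeta\varphi\big).$$
This function is analytic and bounded on the strip $0\le\operatorname{Re}\zeta\le n$. On the two edges, (13) with $k=0,n$ and the bound on $\Lambda^{iy}$ give
$$|G(\zeta)|\le N\|(\psi,f)\|_{X^s}\|\varphi\|_{L_q},$$
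with $N$ independent of $s$. By the three-lines theorem, the same bound holds at $\zeta=s$. Duality and density give (2).

**Slobodeckij spaces.** Let $f$ be a step function of $t$. Split $\psi$ and each value of $f$ almost optimally in the definition of $\kappa$. Applying (13) with $k=0$ and $k=n$ to the two parts gives
$$\kappa\big(r,S_t(\psi,f)\big)\le N\Big(\kappa(r,\psi)+\int_0^T\kappa(r,f(\sigma))\,d\sigma\Big).$$
Integrating against $r^{-s/n-1}dr$ gives (2). General $f$ follows by density.

**Continuity.** For data in $X^n$, the solution is bounded in $W^n_p$ and continuous in $L_p$. By the interpolation inequality, it is continuous in $V^s_p$ for every $s<n$.

Now approximate data in $X^m$ by data in $X^n$ and use (2). The solution is then continuous in $V^s_p$ whenever $s\le m$ and $s<n$. If $m$ is not an integer, this includes $s=m$. If $m=n$, weak continuity in $V^m_p$ is part of Proposition 4. The theorem is proved. ∎

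**Remark (the choice of Slobodeckij norm).** For $0<s<1$, consider instead the norm $\|v\|_{L_p}+[v]_s$, where
$$[v]_s^p=\iint\frac{|v(x)-v(y)|^p}{|x-y|^{d+sp}}\,dx\,dy .$$
With this norm, the constant in (2) cannot be uniform in $s$. Indeed, $(1-s)[v]_s^p\to C_{d,p}\|Dv\|_{L_p}^p$ as $s\uparrow1$ for $v\in C_0^\infty$, with $C_{d,p}>0$ [BBM].

Take $\mathcal Av=v\sin x^1$, $f=0$ and $\psi=\chi(\cdot/r)$, where $0\ne\chi\in C_0^\infty$. Then $u(T)=e^{T\sin x^1}\psi$. A uniform constant would give $\|Du(T)\|_{L_p}^p\le N\|D\psi\|_{L_p}^p$. As $r\to\infty$, the left side has order $r^d$ and the right side has order $r^{d-p}$, a contradiction.
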